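\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{hypothesisA}{Hypothesis A}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\case}[2]{\par\medskip\noindent{\bf Case #1.} {\it #2}\par\medskip}

\begin{document}

\title[Simple loops on 2-bridge spheres]
{Homotopic simple loops on 2-bridge spheres:
a proof by traces and translation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 20F10, 37E45}

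\begin{abstract}
Using small cancellation theory, Lee and Sakuma determined which essential
simple loops on the bridge sphere become homotopic in the complement of a
2-bridge link of slope $n/(2n+1)$ or $(n+1)/(3n+2)$, $n\ge 2$.
We give a short elementary proof of their result, by comparing traces and
translation numbers in two families of representations into $\SL(2,\RR)$.
\end{abstract}
\maketitle

\section{Introduction}

A bridge sphere of a 2-bridge link $K\subset S^3$ meets the link complement in
a 4-punctured sphere, and distinct essential simple loops on this surface may
become homotopic in $S^3-K$. Ohtsuki, Riley and Sakuma \cite{ORS} found a
general source of such homotopies, and Lee and Sakuma classified the homotopic
pairs in the three papers \cite{LS1,LS2,LS3}. The second of these deals with
the slopes $n/(2n+1)$ and $(n+1)/(3n+2)$, which include the figure-eight knot
and the Whitehead link and on which the induction of \cite{LS3} is based.
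Its proof starts from the small cancellation conditions of \cite{LS0}
(reproved in \cite{KL}) and the structure theorem for annular diagrams of
\cite{LS1}, and then lists the possible diagrams by a long case analysis.
We know of no other proof in the literature.

The purpose of this paper is to prove the two main theorems of \cite{LS2} by
computing with $2\times 2$ matrices. We move the problem to a two-generator
group $H$, in which the loops are indexed by primitive vectors of $\ZZ^2$, and
we let $H$ act on the real projective line in two ways, one with hyperbolic
generators and one with elliptic generators. As these actions degenerate, the
growth rate of the trace of a loop and its translation number are given, or
bounded, by piecewise linear functions of its vector. Together with one
leading coefficient, they separate all the loops in question except two pairs
for the Whitehead link, and these pairs are checked by hand to be homotopic.
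We use neither diagrams nor the hyperbolicity of the links, and no result of
\cite{LS0,LS1,LS2,LS3}. The classification of peripheral and imprimitive loops,
obtained in \cite{LS2} as a by-product, is not treated here.

The tools themselves are known. The passage from the 4-punctured sphere to the
once-punctured torus is standard \cite{ASWY,LS4}, and Chesebro \cite{Chesebro}
uses it to describe characters of 2-bridge link groups by the vanishing of two
traces. The study of trace growth at ideal points is due to Culler and Shalen
\cite{CS}, and was carried out for 2-bridge knots by Ohtsuki \cite{Ohtsuki}.
A product of sines as the leading coefficient of a trace is familiar from
generalized triangle groups \cite{BMS}. Translation numbers along arcs of real
representations, including arcs for double twist knots and arcs ending at ideal
points, are used in work on orderable Dehn fillings \cite{CD,Gao,KTT,Wang}.
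For monotonicity arguments with positive words, see \cite{CW}. Our contribution
is to apply these tools to the conjugacy problem above.

Section~\ref{sec:results} fixes notation and states the two theorems.
In Section~\ref{sec:lemmas} we introduce the group $H$, construct its
representations, and derive the numerical conditions that a homotopic pair must
satisfy. These conditions are solved for the first family in
Section~\ref{sec:first} and for the second in Section~\ref{sec:second}.

\section{Main results}
\label{sec:results}

Our conventions are those of \cite{LS1}. Put $X=\RR^2-\ZZ^2$, and let $S$ be
the quotient of $X$ by the group generated by the $\pi$-rotations about the
points of $\ZZ^2$. For $s\in\QQ\cup\{\infty\}$, the lines of slope $s$ in $X$
project to mutually isotopic unoriented simple loops in $S$, denoted by
$\alpha_s$. The link $K(r)$ is the union of the rational tangles of slopes
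$\infty$ and $r$, with punctured bridge sphere $S$, and van Kampen's theorem
gives
\[
\pi_1(S^3-K(r))=\pi_1(S)/\langle\!\langle\alpha_\infty,\alpha_r\rangle\!\rangle .
\]
For $0<r<1$, let $r_1<r_2$ be the Farey neighbors whose mediant is $r$, and put
$I_1(r)=[0,r_1]$ and $I_2(r)=[r_2,1]$. The homotopies of \cite{ORS} carry every
$\alpha_s$ to a loop with slope in $I_1(r)\cup I_2(r)\cup\{\infty,r\}$
(see \cite[Lemma~7.1]{LS0}), which motivates the following question.

\begin{question}
Which of the loops $\alpha_s$ with $s\in I_1(r)\cup I_2(r)$ are homotopic to
one another in $S^3-K(r)$?
\end{question}

Here and below, homotopy means free homotopy of unoriented loops.
We prove the following answers, due to Lee and Sakuma \cite{LS2}.

\begin{maintheorem}
\label{thm:first}
Let $r=n/(2n+1)$ with an integer $n\ge2$, so that
\[
I_1(r)\cup I_2(r)=\bigl[0,\tfrac{n-1}{2n-1}\bigr]\cup\bigl[\tfrac12,1\bigr].
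\]
Then the loops $\alpha_s$, for rational $s$ in this set, are pairwise
non-homotopic in $S^3-K(r)$.
\end{maintheorem}

\begin{maintheorem}
\label{thm:second}
Let $r=(n+1)/(3n+2)$ with an integer $n\ge2$, so that
\[
I_1(r)\cup I_2(r)=\bigl[0,\tfrac13\bigr]\cup\bigl[\tfrac{n}{3n-1},1\bigr].
\]
Then distinct rational numbers $s,s'$ in this set give homotopic loops
$\alpha_s,\alpha_{s'}$ in $S^3-K(r)$ exactly when $n=2$ and $\{s,s'\}$ is
$\{1/6,3/10\}$ or $\{3/4,5/12\}$.
\end{maintheorem}

\section{Technical lemmas}
\label{sec:lemmas}

\subsection{The group $H$}

To treat both families together, put $N=n+1\ge3$ and choose an integer $m$ and
a basis $e_1,e_2$ of $\ZZ^2$ as in the table below. Its last column gives the
slope $s(a,b)$ of $ae_1+be_2$.
\[
\begin{array}{c|c|c|c|c}
r & m & e_1 & e_2 & s(a,b)\\ \hline
n/(2n+1) & 2 & (1,1) & (2,1) & (a+b)/(a+2b)\\
(n+1)/(3n+2) & 3 & (1,0) & (3,1) & b/(a+3b)
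\end{array}
\]
From now on, vectors are written in this basis. In both rows
$s(m,-1)=\infty$ and $s(1,-N)=r$. Define
\begin{align*}
V_+&=\{(a,b)\text{ primitive} : a\ge0,\ b\ge0\},\\
V_-&=\{(a,-b)\text{ primitive} : 0<a\le(m-1)b,\ 0<b\le(N-1)a\}.
\end{align*}
These are the primitive vectors in the cone spanned by $(1,0),(0,1)$ and in the
cone spanned by $(m-1,-1),(1,1-N)$. Neither cone contains $\pm(m,-1)$.
Evaluating $s$ on the four spanning vectors therefore shows that $s$ is a
bijection from $V_+\cup V_-$ to $\QQ\cap(I_1(r)\cup I_2(r))$.

Let $T=X/\ZZ^2$ be the once-punctured torus. Its fundamental group $F$ is free
on the generators $A,B$ dual to the grid spanned by $e_1,e_2$, which have
homology classes $(1,0),(0,1)$. For a primitive vector $v$, a line in $X$ with
direction $v$ projects to an oriented simple loop in $T$. Recording its
crossings with the grid gives a word $w_v\in F$, defined up to cyclic
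permutation, whose homology class is $v$. Thus $w_{(1,0)}=A$ and $w_{(0,1)}=B$.

For $v=(a,\pm b)$ with $a,b\ge0$, put $d(v)=\min(a,b)$. The crossings with each
family of grid lines are equally spaced along the line. So if $d=d(v)>0$, we
may take $w_v$ to be a product of $d$ \emph{blocks}
\[
B^{\pm l}A^k,\qquad
k\in\{\lfloor a/d\rfloor,\lceil a/d\rceil\},\quad
l\in\{\lfloor b/d\rfloor,\lceil b/d\rceil\},
\]
where the $k$'s add up to $a$ and the $l$'s to $b$. In this case we define
\[
c(v)=\prod_{\text{blocks}}\Bigl|\sin\frac{k\pi}{m}\,\sin\frac{l\pi}{N}\Bigr|.
\]
If $v\in V_-$, then $0<k<m$ and $0<l<N$ in every block, and hence $c(v)>0$.

Finally, let
\[
H=\langle A,B \mid (A^mB^{-1})^2,\ (AB^{-N})^2\rangle ,
\]
and write $\sim$ for conjugacy in $H$.

\begin{lemma}
\label{lem:torus}
For primitive vectors $v,v'$, the loops $\alpha_{s(v)}$ and $\alpha_{s(v')}$
are homotopic in $S^3-K(r)$ if and only if $w_v^2\sim w_{v'}^{2\epsilon}$ for
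some $\epsilon=\pm1$.
\end{lemma}

\begin{proof}
Regard $\pi_1(S)$ and $F$ as groups of homeomorphisms of the universal cover of
$X$. Let $C_v$ be the set of those lifts of the translations by $\pm2v$ which
preserve some lift of a line in $X$ with direction $v$. Such a line closes up
in $S$ after translation by $2v$, and in $T$ after translation by $v$.
Hence $C_v$ is the union of the conjugacy classes of $\alpha_{s(v)}^{\pm1}$ in
$\pi_1(S)$, and it is also the union of the conjugacy classes of $w_v^{\pm2}$
in $F$. The group $M$ generated by $C_{(m,-1)}\cup C_{(1,-N)}$ is therefore
normal in both groups, with $\pi_1(S)/M=\pi_1(S^3-K(r))$ and $F/M=H$.
Each of the two conditions in the lemma says that $C_vM=C_{v'}M$.
\end{proof}

\subsection{Hypothesis A}

By Lemma~\ref{lem:torus}, we have to decide when the following holds.
Note that it is symmetric in $v$ and $v'$.

\begin{hypothesisA}
The vectors $v,v'\in V_+\cup V_-$ are distinct, and
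$w_v^2\sim w_{v'}^{2\epsilon}$, where $\epsilon=\pm1$.
\end{hypothesisA}

Identify the real projective line with $\RR/\ZZ$ by letting $\xi$ correspond to
the line through $(\cos\pi\xi,\sin\pi\xi)$. The action of a matrix in
$\SL(2,\RR)$ lifts to increasing homeomorphisms $f$ of $\RR$ satisfying
$f(\xi+1)=f(\xi)+1$. Such a map has Poincar\'e's \emph{translation number}
$\tau(f)=\lim_{h\to\infty}f^h(\xi)/h$, which does not depend on $\xi$
(see \cite{Ghys}). It is invariant under conjugation and nondecreasing in $f$,
and $\tau(f^h)=h\tau(f)$ and $\tau(f+h)=\tau(f)+h$ for $h\in\ZZ$.
We compute it by two rules, in which $e$ is an integer.
\begin{enumerate}
\item[(T1)] If $f(J)\subset J+e$ for a compact interval $J$, then $f$ moves
some point by exactly $e$, and $\tau(f)=e$.
\item[(T2)] If $f$ lifts a matrix of trace $0$ and $e\le f(\xi)-\xi\le e+1$
for some $\xi$, then $\tau(f)=e+\frac12$.
\end{enumerate}
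Rule (T1) follows from the intermediate value theorem. In (T2) the matrix has no
real eigenvector, so $e<f(\xi)-\xi<e+1$ for all $\xi$. Its square is $-\Id$, so
$f^2$ is an integer translation, necessarily by $2e+1$.

An \emph{admissible representation} is a homomorphism
$\rho\colon F\to\SL(2,\RR)$ with
\[
\tr\rho(A^mB^{-1})=\tr\rho(AB^{-N})=0,
\]
together with lifts $\tilde A,\tilde B$ of $\rho(A),\rho(B)$. These lifts define
an action of $F$ on $\RR$. We write $\tr(v)$ and $\tau(v)$ for the trace and the
translation number of $w_v$.

\begin{lemma}
\label{lem:invariants}
Under Hypothesis~A, there are integers $i,j$ with
\begin{equation}
\label{eq:homology}
v-\epsilon v'=i\,(m,-1)+j\,(1,-N)
\end{equation}
such that every admissible representation satisfies
\begin{gather}
\label{eq:translation}
\tau(v)-\epsilon\,\tau(v')=i\,\tau(m,-1)+j\,\tau(1,-N),\\
\label{eq:trace}
\lvert\tr(v)\rvert=\lvert\tr(v')\rvert
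\quad\text{whenever one of the two sides exceeds $2$.}
\end{gather}
\end{lemma}

\begin{proof}
In $F$, write $w_v^2$ as a product of a conjugate of $w_{v'}^{2\epsilon}$ and of
conjugates of the two relators and their inverses. Let $i$ and $j$ count the two
relators with sign. Abelianizing gives \eqref{eq:homology}. An admissible
representation sends each relator to $-\Id$. So the relators act on $\RR$ as
translations by the integers $2\tau(m,-1)$ and $2\tau(1,-N)$. These commute with
the action of $F$, and \eqref{eq:translation} follows. Moreover
$\tr(v)^2-2=\pm(\tr(v')^2-2)$, which gives \eqref{eq:trace} because the traces
are real.
\end{proof}

\subsection{Two families of representations}

In the estimates below, $v$ is fixed and the implied constants may depend on it.

\begin{lemma}
\label{lem:hyperbolic}
For all large real $\lambda$ there are admissible representations with the
following properties.
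\begin{enumerate}
\item $\tau(m,-1)=\tau(1,-N)=-\frac12$, and $\tau(v)=0$ for $v\in V_+$.
\item If $v=(a,b)\in V_+$, then $\tr(v)/\lambda^{a+b}$ stays between two
positive constants as $\lambda\to\infty$.
\item If $v\in V_-$, then $\tr(v)=O(\lambda^{d(v)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take
\[
\rho(A)=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad
\rho(B)=\begin{pmatrix}\mu&0\\\gamma&\mu^{-1}\end{pmatrix},\qquad
\lambda/2\le\mu\le2\lambda .
\]
With $[k]_x=(x^k-x^{-k})/(x-x^{-1})$, we have
\[
\tr\rho(A^kB^{-l})
=\lambda^k\mu^{-l}+\lambda^{-k}\mu^l-\gamma\,[k]_\lambda[l]_\mu .
\]
So the two required traces vanish when
\[
\gamma=\frac{\lambda^m\mu^{-1}+\lambda^{-m}\mu}{[m]_\lambda}
=\frac{\mu^N\lambda^{-1}+\mu^{-N}\lambda}{[N]_\mu}.
\]
As $\lambda\to\infty$, these fractions are $\lambda/\mu+o(1)$ and
$\mu/\lambda+o(1)$, uniformly in $\mu$. By the intermediate value theorem they
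agree for some $\mu\in[\lambda/2,2\lambda]$, and the resulting $\gamma$ is
positive and bounded. Choose the lifts with $\tilde A(0)=0$ and
$\tilde B(\frac12)=\frac12$.

(1) Both matrices have nonnegative entries, so $\tilde A$ and $\tilde B$ map
$[0,\frac12]$ into itself. By (T1), $\tau$ vanishes on $V_+$. The points
$\tilde A^m\tilde B^{-1}(\frac12)=\tilde A^m(\frac12)$ and
$\tilde B^N\tilde A^{-1}(0)=\tilde B^N(0)$ lie in $[0,\frac12]$, so (T2) gives
$\tau(m,-1)=-\frac12$ and $-\tau(1,-N)=\frac12$.

(2) The entries of both matrices are nonnegative and $O(\lambda)$. Hence
$\lambda^a\mu^b\le\tr(v)=O(\lambda^{a+b})$.

(3) The function $k\mapsto\tr\rho(B^{-1}A^k)$ is a linear combination of
$\lambda^k$ and $\lambda^{-k}$ vanishing at $k=m$, so it is a multiple of
$[m-k]_\lambda$. Likewise $l\mapsto\tr\rho(B^{-l}A)$ is a multiple of
$[N-l]_\mu$. For $1\le k\le m$ and $1\le l\le N$, these traces are therefore
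bounded in absolute value by
$\lvert\tr\rho(B^{-1}A)\rvert=|\lambda/\mu+\mu/\lambda-\gamma|=O(1)$.

Now $\rho(w_v)$ is a positive word of length $d(v)$ in two matrices $P,Q$.
They are the images either of $B^{-1}A^k,B^{-1}A^{k+1}$ with $0<k<m$, or of
$B^{-l}A,B^{-l-1}A$ with $0<l<N$. Thus $\tr P$ and $\tr Q$ are bounded.
Since $P^{-1}Q$ is conjugate to $\rho(A)$ or $\rho(B)^{-1}$, we also have
\[
\tr PQ=\tr P\tr Q-\tr P^{-1}Q=O(\lambda).
\]
Use $P^2=(\tr P)P-\Id$ and $Q^2=(\tr Q)Q-\Id$ to shorten the cyclic word for as
long as possible. This expresses $\tr(v)$ as a linear combination, with bounded
coefficients, of $\tr P$, $\tr Q$ and the traces $\tr((PQ)^h)=O(\lambda^h)$ with
$0\le 2h\le d(v)$.
\end{proof}

\begin{lemma}
\label{lem:elliptic}
For all small real $t\ne0$ there are admissible representations with the
following properties.
\begin{enumerate}
\item If $t>0$, then $\tau(m,-1)=\frac12$, $\tau(1,-N)=-\frac12$, and
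$\tau(v)=0$ for $v\in V_-$.
\item If $t<0$, then $\tau(m,-1)=\tau(1,-N)=\frac32$, and $\tau(v)=d(v)$ for
$v\in V_-$.
\item If $v=(a,b)\in V_+$, then
\[
\liminf_{t\to0^+}\tau(v)\ \ge\ \nu(v):=\max\{a/m,\ b/N,\ d(v)\}.
\]
\item Let $v\in V_+\cup V_-$. If $d(v)>0$, then
$\lvert t^{d(v)}\tr(v)\rvert\to c(v)$ as $t\to0$. If $d(v)=0$, then $\tr(v)$ is
bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We take
\[
\rho(A)=\begin{pmatrix}\cos\theta&-\sin\theta\\\sin\theta&\cos\theta\end{pmatrix},
\qquad
\rho(B)=\begin{pmatrix}\cos\psi&-t^{-1}\sin\psi\\t\sin\psi&\cos\psi\end{pmatrix}.
\]
Powers of these matrices are obtained by multiplying the angles. So the two
required traces vanish when
\begin{align*}
(1+t^2)\sin m\theta\,\sin\psi+2t\cos m\theta\,\cos\psi&=0,\\
(1+t^2)\sin\theta\,\sin N\psi+2t\cos\theta\,\cos N\psi&=0.
\end{align*}
For $t=0$ this system has the solution $(\theta,\psi)=(\pi/m,\pi/N)$, at which
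its Jacobian in $(\theta,\psi)$ is diagonal with nonzero entries
$-m\sin(\pi/N)$ and $-N\sin(\pi/m)$. The implicit function theorem gives
solutions for all small $t$, tending to $(\pi/m,\pi/N)$ as $t\to0$.

Let $D$ be the lift of the action of $\mathrm{diag}(1,|t|)$ which fixes
$\frac12\ZZ$ pointwise, and let $\sigma$ be the sign of $t$. Choose the lifts
\[
\tilde A(\xi)=\xi+\theta/\pi,\qquad
\tilde B(\xi)=D\bigl(D^{-1}(\xi)+\sigma\psi/\pi\bigr).
\]
Both $\tilde A$ and $\tilde B^\sigma$ move every point forward, by less than $1$.

Put $J=[-\frac14,\frac14]$, and let $0<k<m$ and $0<|l|<N$. As $t\to0$, the
interval $\tilde A^k(J)$ stays in a compact subset of $(0,1)$, because
$\frac13\le k/m\le\frac23$. On that subset $D^{-1}$ tends uniformly to
$\frac12$. Near the point $\frac12+\sigma l/N$, the map $D$ tends uniformly to
the nearest integer, which is $1$ if $\sigma l>0$ and $0$ if $\sigma l<0$.
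Hence, for small $t$,
\begin{equation}
\label{eq:block}
\tilde B^l\tilde A^k(J)\subset
\begin{cases}
J+1&\text{if }\sigma l>0,\\
J&\text{if }\sigma l<0.
\end{cases}
\end{equation}

(1), (2) Put $e=0$ if $t>0$ and $e=1$ if $t<0$. For $v\in V_-$, applying
\eqref{eq:block} to each block and using (T1) gives $\tau(v)=e\,d(v)$. By the
same argument, each of $\tilde B^{-1}\tilde A^{m-1}$ and
$\tilde B^{1-N}\tilde A$ moves some point by exactly $e$. Compose the first on
the left with $\tilde A$, and the second with $\tilde B^{-1}$. Then (T2) gives
$\tau(m,-1)=e+\frac12$ and $\tau(1,-N)=e-\frac\sigma2$.

(3) For $t>0$ both generators move every point forward, so deleting letters
from a positive word cannot increase its translation number. From $w_v$ we can
obtain in this way $A^a$, $B^b$ and $(BA)^{d(v)}$. Their translation numbers are
$a\theta/\pi$, $b\psi/\pi$ and, by \eqref{eq:block}, $d(v)$.

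(4) If $d(v)=0$, then $w_v$ is $A$ or $B$. Otherwise the claim follows by
multiplying, over all blocks, the triangular matrices
\[
\lim_{t\to0}\,t\,\rho(B^{\pm l}A^k)=\mp\sin\frac{l\pi}{N}
\begin{pmatrix}\sin(k\pi/m)&\cos(k\pi/m)\\0&0\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Consequences of Hypothesis A}

Lemma~\ref{lem:elliptic}(4) and \eqref{eq:trace} immediately give the following.

\begin{corollary}
\label{cor:degree}
Under Hypothesis~A, suppose that $d(v)>0$ and $c(v)>0$. Then $d(v)\le d(v')$,
and if equality holds then $c(v)=c(v')$.
\end{corollary}

\begin{lemma}
\label{lem:dichotomy}
Under Hypothesis~A, one of the following holds.
\begin{enumerate}
\item Both $v=(a,b)$ and $v'=(a',b')$ lie in $V_+$, we have $a+b=a'+b'$, and
for some integer $i$,
\[
a+a'=(m-1)i,\qquad b+b'=(N-1)i,\qquad \nu(v)+\nu(v')\le i .
\]
\item Both $v=(a,-b)$ and $v'=(a',-b')$ lie in $V_-$, we have
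$d(v)=d(v')=:d$ and $c(v)=c(v')$, and
\[
a+a'=\tfrac23(m+1)d,\qquad b+b'=\tfrac23(N+1)d .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $v=(a,b)\in V_+$ and $v'\in V_-$, then $a+b\le d(v')$ by
Lemma~\ref{lem:hyperbolic}(2), (3) and \eqref{eq:trace}, whereas
$d(v')\le d(v)<a+b$ by Corollary~\ref{cor:degree}. So $v$ and $v'$ lie both in
$V_+$ or both in $V_-$. Let $i,j$ be as in Lemma~\ref{lem:invariants}.

Suppose that they lie in $V_+$. Then $a+b=a'+b'$ by
Lemma~\ref{lem:hyperbolic}(2) and \eqref{eq:trace}. Substituting
Lemma~\ref{lem:hyperbolic}(1) in \eqref{eq:translation} gives $j=-i$, so
\eqref{eq:homology} reads
\[
v-\epsilon v'=i\,(m-1,N-1).
\]
If $\epsilon=1$, adding the two coordinates gives $i=0$ and hence $v=v'$.
Thus $\epsilon=-1$. By Lemma~\ref{lem:elliptic}(1) and \eqref{eq:translation},
$\tau(v)+\tau(v')=i$ for all small $t>0$. Lemma~\ref{lem:elliptic}(3) now
completes (1).

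Suppose that they lie in $V_-$. Then $d(v)=d(v')=d$ and $c(v)=c(v')$ by
Corollary~\ref{cor:degree}. Substituting Lemma~\ref{lem:elliptic}(1) in
\eqref{eq:translation} gives $j=i$, so
\[
v-\epsilon v'=i\,(m+1,-N-1).
\]
Substituting Lemma~\ref{lem:elliptic}(2) gives $(1-\epsilon)d=3i$.
Again $\epsilon=1$ would force $i=0$ and $v=v'$. Thus $\epsilon=-1$ and
$i=2d/3$, which is (2).
\end{proof}

\section{Proof of Main Theorem~\ref{thm:first}}
\label{sec:first}

Let $m=2$. We show that Hypothesis~A leads to a contradiction.

\case{1}{Lemma~\ref{lem:dichotomy}(1) holds.}

Since $v\ne v'$ and $a+b=a'+b'$, we may assume that $a>a'$ and $b<b'$.
As $a+a'=i$ and $b+b'=(N-1)i$, this gives $b<(N-1)i/2<(N-1)a$.

If $a\le b$, then every block of $w_v$ has $k=1$ and $0<l<N$, so $c(v)>0$.
But $d(v)=a>a'\ge d(v')$, contrary to Corollary~\ref{cor:degree}.

If $a>b$, then $Ni=2(a+b)<4a\le4i$, so $N=3$. Now
\[
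b+b'/3\le\nu(v)+\nu(v')\le i=(b+b')/2,
\]
that is, $3b\le b'$. On the other hand, substituting $a=a'+b'-b$ in
$b+b'=2(a+a')$ gives $3b=4a'+b'$. Hence $v'=(0,3b)$, which is not primitive.

\case{2}{Lemma~\ref{lem:dichotomy}(2) holds.}

Since $m=2$, the definition of $V_-$ gives $a=a'=d$. So $x=b/d$ and $x'=b'/d$
are distinct points of $[1,N-1]$, with $x+x'=2(N+1)/3$. Let $g$ be the function
on $[1,N-1]$ which equals $\log\sin(l\pi/N)$ at each integer $l$ and is linear
between consecutive integers. The numbers $l$ in the blocks of $w_v$ are
$\lfloor x\rfloor$ or $\lceil x\rceil$ and have mean $x$, so
$\log c(v)=d\,g(x)$. The same applies to $v'$, and therefore $g(x)=g(x')$.

The function $g$ is symmetric about $N/2$, strictly increasing on
$[1,\lfloor N/2\rfloor]$, and constant on
$[\lfloor N/2\rfloor,\lceil N/2\rceil]$. Since $x+x'\ne N$, both $x$ and $x'$
lie in this last interval. Thus $N$ is odd and $2(N+1)/3=x+x'>N-1$, which
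forces $N=3$.

For $N=3$, consider $L\in\SL(2,\ZZ)$ given by $L(p,q)=(p+q,-2p-q)$. It induces a
homeomorphism of $T$, and hence an automorphism of $F$ taking each $w_u$ to a
conjugate of $w_{Lu}$. Since $L(2,-1)=(1,-3)$ and $L(1,-3)=-(2,-1)$, this
descends to an automorphism of $H$. Since $L(1,0)=(1,-2)$ and $L(0,1)=(1,-1)$,
we have $L(V_+)=V_-$. So the vectors $L^{-1}v,L^{-1}v'\in V_+$ satisfy
Hypothesis~A, which Case~1 has excluded.
\qed

\section{Proof of Main Theorem~\ref{thm:second}}
\label{sec:second}

Let $m=3$. The vectors $(3,1)$, $(1,3)$, $(5,-3)$ and $(3,-5)$ have slopes
$1/6$, $3/10$, $3/4$ and $5/12$, respectively. We first assume Hypothesis~A and
show that $N=3$ and that $\{v,v'\}$ consists of the first two or the last two
of these vectors.

\case{1}{Lemma~\ref{lem:dichotomy}(1) holds.}

The linear function $\ell(p,q)=p/4+q/(2N-2)$ satisfies
\[
\ell(v)+\ell(v')=i,\qquad
\ell(3,1)=\ell(1,N)=\frac34+\frac1{2N-2}\le1 .
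\]
By the definition of $\nu$, we have coordinatewise $v\le\nu(v)\,(3,1)$ if
$a\ge b$, and $v\le\nu(v)\,(1,N)$ if $a\le b$. Hence $\ell(v)\le\nu(v)$, and
equality requires that $N=3$ and that the primitive vector $v$ be $(3,1)$ or
$(1,3)$. The same applies to $v'$. Since $\nu(v)+\nu(v')\le i$, equality holds
for both vectors. So $N=3$ and $\{v,v'\}=\{(3,1),(1,3)\}$.

\case{2}{Lemma~\ref{lem:dichotomy}(2) holds.}

Both $a+a'=8d/3$ and $b+b'=2(N+1)d/3$ exceed $2d$. We may therefore assume that
$a>d$, and then successively $b=d$, $b'>d$ and $a'=d$. Thus $v=(5d/3,-d)$.
As $v$ is primitive, $d=3$, and so
\[
v=(5,-3),\qquad v'=(3,-(2N-1)).
\]
Since $\sin(\pi/3)=\sin(2\pi/3)$, the equation $c(v)=c(v')$ becomes
$\sin^3(\pi/N)=\prod\sin(l\pi/N)$, with the product taken over the three blocks
of $w_{v'}$. Each $l$ lies in $[1,N-1]$, so each must be $1$ or $N-1$. But $v'$
is primitive, so the $l$'s are not all equal, and hence they take two
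consecutive values. Therefore $N=3$ and $v'=(3,-5)$.

\medskip

Conversely, let $N=3$. The relations of $H$ can be written as $A^3=BA^{-3}B$
and $B^3=AB^{-3}A$. Hence
\[
w_{(3,1)}\sim A^3B\sim A^{-3}B^3=(B^{-3}A^3)^{-1}
\sim(B^3A)^{-1}\sim w_{(1,3)}^{-1}.
\]
They can also be written as $A^2B^{-1}A^2=Y$ and $B^2A^{-1}B^2=Z$, where
$Y=A^{-1}BA^{-1}$ and $Z=B^{-1}AB^{-1}$. Hence
\[
w_{(5,-3)}\sim A^2B^{-1}A^2\,Z=YZ\sim ZY=B^2A^{-1}B^2\,Y\sim w_{(3,-5)}^{-1}.
\]
By Lemma~\ref{lem:torus}, both pairs of loops are homotopic in $S^3-K(3/8)$.
\qed

\end{document}
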